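\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{{\lvert#1\rvert}}

\title[Resonance Asymptotics for Quantum Graphs]
{A Short Proof of the Resonance Asymptotics\\ for Quantum Graphs}
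\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Davies and
Pushnitski on the number of resonances of a quantum graph in a large
disc, including their criterion for the Weyl law. The longest part of
the known proof identifies the algebraic multiplicities of resonances
with the orders of the zeros of a determinant. We obtain this from a
decomposition into travelling waves and a dimension count, without
using resolvents. We end with an example in which the algebraic and
geometric multiplicities differ.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Quantum graphs}
Let $\cG$ be a metric graph made up of a finite compact graph $\cG_0$
and finitely many half-lines $[0,\infty)$, each glued at $0$ to a
vertex of $\cG_0$. The half-lines are the \emph{leads}, the edges of
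$\cG_0$ are the \emph{internal edges}, and $\vol\cG_0$ is the total
length of the internal edges. Suppose that $p(v)$ internal edges
(loops being counted twice) and $q(v)$ leads meet at the vertex $v$,
and that $d(v)=p(v)+q(v)\geq1$. The vertex is \emph{external} if
$q(v)>0$ and \emph{balanced} if $p(v)=q(v)$. Thus only an external
vertex can be balanced.

We write $H$ for the operator $-d^2/dx^2$ in $L^2(\cG)$ with the
\emph{Kirchhoff conditions}: at every vertex the function is
continuous and its outgoing derivatives add up to zero.

\subsection{Resonances of $H$}
\begin{definition}\label{def.a1}
A number $k\in\C\setminus\{0\}$ is a \emph{resonance} if the equation
$-f''=k^2f$ on $\cG$ has a non-zero solution which obeys the Kirchhoff
conditions and is a multiple of $\rme^{ikx}$ on every lead.
\end{definition}

Each resonance has an \emph{algebraic multiplicity}, defined by
complex scaling as in \cite{DP}; we recall the definition in
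Section~\ref{sec.b}. Let $N(R)$ be the sum of the algebraic
multiplicities of the resonances with $\abs{k}\leq R$.

\subsection{Main result}
Our purpose is to give a simple proof of the following theorem of
Davies and Pushnitski \cite[Theorem~1.2]{DP}.

\begin{theorem}\label{th1}
There is a number $W\in[0,\vol\cG_0]$ such that
$$
N(R)=\frac2\pi WR+O(1),\quad R\to\infty.
$$
The Weyl value $W=\vol\cG_0$ occurs if and only if no external vertex
of $\cG$ is balanced.
\end{theorem}

\subsection{Discussion}
There are three things to prove:
\begin{enumerate}
\item[(a)] the resonances, \emph{with their multiplicities}, are the
zeros $k\neq0$ of an exponential polynomial;
\item[(b)] its extreme exponents differ by at most $2\vol\cG_0$, with
equality exactly when no vertex is balanced;
\item[(c)] this difference determines the density of the zeros.
\end{enumerate}

Part (c) is classical \cite{Langer}. In \cite{DP}, part (b) is proved
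by block decompositions and an induction over the external vertices.
General vertex conditions were treated in \cite{DEL}, and Lipovsk\'y
\cite{Lip} reduced (b) to a few lines by using the bond scattering
matrix of Kottos and Smilansky \cite{KS}. In Section~\ref{sec.c} we
give Lipovsk\'y's argument for (b) and the classical argument for (c)
in full; we claim no novelty for either. Another way of counting the
zeros, for graphs without balanced vertices, is due to Ingremeau
\cite{Ing}.

The papers \cite{DEL,Lip,Ing} count the zeros of a determinant, so
they yield Theorem~\ref{th1} only when combined with (a). The only
proof of the multiplicity statement known to us is the original one
(the same observation is made in \cite{Ing}). It occupies
\cite[Sections~4--5]{DP} and passes through the Dirichlet-to-Neumann
map, a formula for the complex-scaled resolvent, a trace formula, a
comparison of two determinants, analytic continuation and a Riesz
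projection. Its authors remark that they did not find an entirely
elementary argument.

Our contribution is such an argument, given in Section~\ref{sec.d}. It
uses none of these tools. The usual derivation of the bond scattering
matrix deals with plane waves $c\,\rme^{ikx}$. We allow $c$ to be a
polynomial, and show by a parity argument that the same computation
then describes all generalised eigenfunctions. The positions and the
multiplicities of the resonances are thus obtained in a single step.

The computation leads to a system of difference equations. The
reduction of one-dimensional wave equations to such systems by
d'Alembert's formula is an old idea; see e.g.\ \cite{CK}. The count of
their solutions, Lemma~\ref{lma.d1}, is a version of a ``folk
theorem'' on delay equations \cite{Lev,KVL}. We prove it by the
standard device of splitting off elementary factors from an analytic
matrix function; cf.\ \cite{GS}.

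\subsection{Example}
It was asked in \cite{DP} whether the algebraic multiplicity of a
resonance of $H$ can exceed its geometric multiplicity.
Section~\ref{sec.e}, which is not needed for the proof, shows that it
can. Hence (a) cannot be proved by counting eigenfunctions alone.

\section{Resonances via complex scaling}\label{sec.b}

This section fixes the notation and recalls what is meant by the
multiplicity of a resonance.

\subsection{Notation}
A \emph{bond} is an internal edge with one of its two orientations.
Let $B$ be the set of bonds. For $b\in B$, let $\rho(b)>0$ be the
length of $b$ and let $\bar b$ be the reversed bond. We denote by
$E_v$ the set of the $p(v)$ bonds and $q(v)$ leads which start at $v$.
If $f$ is a function on $\cG$ and $e\in E_v$, then $f_e(x)$ is the
value of $f$ at the distance $x$ from $v$ along $e$. In particular,
$f_{\bar b}(x)=f_b(\rho(b)-x)$.

\subsection{The operator $H_\theta$}
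Let $\theta\in(0,\pi)$ and $\omega=\rme^{i\theta}$. Put
$\partial=d/dx$ on the bonds and $\partial=\omega^{-1}d/dx$ on the
leads. The operator $H_\theta$ in $L^2(\cG)$ acts as $-\partial^2$ on
the functions which are of class $W^2_2$ on each internal edge and
lead and which satisfy, at every vertex $v$,
\begin{equation}
f_e(0)=f_{e'}(0)\quad(e,e'\in E_v),
\qquad
\sum_{e\in E_v}\partial f_e(0)=0.
\label{b1}
\end{equation}
This is the operator $H(i\theta)$ of \cite{DP}, up to the unitary map
which multiplies functions by the constant $\rme^{-i\theta/2}$ on the
leads.

\subsection{Multiplicities}\label{sec.b3}
Given $k\in\C\setminus(-\infty,0]$, choose $\theta\in(0,\pi)$ with
$\Im(k\omega)>0$. On a lead, the $L^2$ solutions of
$-\partial^2f=k^2f$ are the multiples of $\rme^{ik\omega x}$, and they
satisfy $\partial f(0)=ikf(0)$. Replacing $\rme^{ik\omega x}$ by
$\rme^{ikx}$, we see that $k^2$ is an eigenvalue of $H_\theta$ exactly
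when $k$ is a resonance. The \emph{algebraic multiplicity} of $k$ is
that of this eigenvalue, i.e.\ the dimension of
$$
\cE_\theta(k)=\bigcup_{n\geq1}\Ker(H_\theta-k^2I)^n .
$$
Our proof will show that it is finite and independent of $\theta$. The
\emph{geometric multiplicity} is $\dim\Ker(H_\theta-k^2I)$.

By complex conjugation, a number $k<0$ is a resonance if and only if
$-k$ is one. The two correspond to the same eigenvalue $k^2$ and are
assigned the same multiplicities.

\begin{remark*}
As usual, $\dim\cE_\theta(k)$ is also the rank of the Riesz projection
of $H_\theta$ at $k^2$. We shall not use this, but we recall the
reason. If \eqref{b1} is replaced by the same number of Dirichlet
conditions, the edges decouple; this shows that $H_\theta-\lambda I$
is Fredholm of index zero for $\lambda\notin\omega^{-2}[0,\infty)$. It
is injective for some such $\lambda$ by Theorem~\ref{thm.c1}, so the
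analytic Fredholm theorem applies.
\end{remark*}

\section{Proof of Theorem~\ref{th1}}\label{sec.c}

We first state part (a) of the proof precisely, and then deduce the
main result from it.

\subsection{Definition of $M(k)$}
We define three matrices acting in $\C^B$. Let
$S_{bc}=2/d(v)-\delta_{bc}$ if the bonds $b$ and $c$ start at the same
vertex $v$, and let $S_{bc}=0$ otherwise. Put
$$
(T(k)u)_b=\rme^{ik\rho(b)}u_{\bar b},
\qquad
M(k)=I-ST(k),
$$
and let $F(k)=\det M(k)$.

\subsection{Resonances as zeros of $\det M(k)$}
The next theorem is proved in Section~\ref{sec.d}.

\begin{theorem}\label{thm.c1}
The resonances are the zeros of $F$ in $\C\setminus\{0\}$, and the
algebraic multiplicity of each is its order as a zero of $F$.
\end{theorem}

\subsection{The extreme terms of $F$}\label{sec.c3}
The column of $ST(k)$ labelled by $b$ is $\rme^{ik\rho(b)}$ times a
constant real vector. Since the determinant is linear in each column,
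$$
F(k)=\sum_{A\subset B}c_A\exp\Bigl(ik\sum_{b\in A}\rho(b)\Bigr),
$$
where the $c_A$ are real, $c_\varnothing=1$ and
$c_B=\det(-ST(0))=\pm\det S$. The sum $\sum_{b\in A}\rho(b)$ equals
$0$ only for $A=\varnothing$, and equals $2\vol\cG_0$ only for $A=B$.
Collecting like terms, we get
\begin{equation}
F(k)=\sum_{r=0}^n a_r\rme^{i\sigma_rk},
\qquad
0=\sigma_0<\dots<\sigma_n\leq2\vol\cG_0,
\label{c1}
\end{equation}
with real $a_r\neq0$ and $a_0=1$. Moreover, $\sigma_n=2\vol\cG_0$ if
and only if $\det S\neq0$.

The matrix $S$ is block diagonal, with a block of size $p(v)$ for each
vertex $v$. This block multiplies the vectors whose entries add up to
zero by $-1$, and the constant vectors by
$$
\frac{2p(v)}{d(v)}-1=\frac{p(v)-q(v)}{p(v)+q(v)}.
$$
Therefore $\sigma_n=2\vol\cG_0$ if and only if no vertex is balanced.

\subsection{Zeros of exponential polynomials}
A zero of $F$ at the origin changes the count only by a constant. So
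Theorem~\ref{th1}, with $W=\sigma_n/2$, follows from
Theorem~\ref{thm.c1}, Section~\ref{sec.c3} and the following classical
lemma.

\begin{lemma}\label{lma.c2}
The function \eqref{c1} has $\sigma_nR/\pi+O(1)$ zeros, counted with
their orders, in the disc $\abs{k}\leq R$.
\end{lemma}

\begin{proof}
Choose $K>0$ so that $\abs{F(k)-1}<\frac12$ for $\Im k\geq K$ and
$\abs{a_n^{-1}\rme^{-i\sigma_nk}F(k)-1}<\frac12$ for $\Im k\leq-K$.
All zeros then satisfy $\abs{\Im k}<K$. Let $\nu(R)$ be the number of
those with $\abs{\Re k}\leq R$. The number of zeros in the disc lies
between $\nu(R-K)$ and $\nu(R)$, so it is enough to estimate $\nu$. As
$\nu$ is monotone, we may assume that there are no zeros on the lines
$\Re k=\pm R$.

We follow $\arg F$ anticlockwise around the rectangle with the corners
$\pm R\pm iK$. By the choice of $K$, its increment is within $\pi$ of
$2\sigma_nR$ on the lower side and within $\pi$ of $0$ on the upper
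side. On the vertical sides,
$$
\Re F(\pm R+iy)=1+\sum_{r=1}^n a_r\cos(\sigma_rR)\rme^{-\sigma_ry}.
$$
A non-trivial real combination of $n+1$ distinct real exponentials has
at most $n$ real zeros: divide by one of the exponentials,
differentiate, and use Rolle's theorem and induction. Hence each
vertical side splits into at most $n+1$ segments on which $F$ stays in
the right or in the left half-plane, and on each of these $\arg F$
changes by at most $\pi$. The argument principle gives
$\abs{\nu(R)-\sigma_nR/\pi}\leq n+2$.
\end{proof}

\section{Proof of Theorem~\ref{thm.c1}}\label{sec.d}

Since $F(-\bar k)=\overline{F(k)}$, the case of a negative $k$ reduces
to that of a positive one. We therefore fix
$k_0\in\C\setminus(-\infty,0]$ and $\theta\in(0,\pi)$ with
$\Im(k_0\omega)>0$. By Section~\ref{sec.b3}, we have to show that
$\dim\cE_\theta(k_0)$ is the order of vanishing of $F$ at $k_0$. This
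order is finite, since $F\not\equiv0$ by \eqref{c1}.

\subsection{The space $\cP$}
Let $\cP$ be the space of the entire functions
$u(t)=P(t)\rme^{ik_0t}$, where $P$ is a polynomial, and let
$D=-i\,d/dt$. The operator $D-k_0$ replaces $P$ by $-iP'$, so it maps
$\cP$ onto $\cP$ and has a one-dimensional kernel. For $g$ analytic
near $k_0$ and $u\in\cP$, put
$$
g(D)u=\sum_{j\geq0}\frac{g^{(j)}(k_0)}{j!}(D-k_0)^ju.
$$
The sum is finite, and $(gh)(D)=g(D)h(D)$. Taylor's formula for $P$
gives
\begin{equation}
(\rme^{i\rho D}u)(t)=u(t+\rho).
\label{d1}
\end{equation}
For matrix-valued functions we apply this definition to each entry.

\begin{lemma}\label{lma.d1}
Let $G(k)$ be an $s\times s$ matrix, analytic near $k_0$, whose
determinant vanishes at $k_0$ to a finite order $m\geq0$. Then $G(D)$
maps $\cP^s$ onto $\cP^s$, and $\dim\Ker G(D)=m$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $G^{-1}(D)$ is the inverse of
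$G(D)$. If $m>0$, then after multiplying $G$ on the left by a constant
invertible matrix we may assume that the first row of $G(k_0)$ is
zero. Thus
$$
G(k)=\diag(k-k_0,1,\dots,1)\,G_1(k),
$$
where $G_1$ is analytic and $\det G_1$ vanishes to the order $m-1$.
The two factors define surjective operators on $\cP^s$ with kernels of
dimensions $1$ and $m-1$. When surjective operators are composed, the
dimensions of their kernels add.
\end{proof}

\subsection{Generalised eigenfunctions as travelling waves}
In view of Lemma~\ref{lma.d1} with $G=M$, the following statement
completes the proof of Theorem~\ref{thm.c1}, and hence of
Theorem~\ref{th1}.

\begin{lemma}\label{lma.d2}
The space $\cE_\theta(k_0)$ is isomorphic to the kernel of $M(D)$ in
$\cP^B$.
\end{lemma}

\begin{proof}
1. Let $\cL$ be the space of all $f\in L^2(\cG)$ which, for some $n$,
solve $(\partial^2+k_0^2)^nf=0$ on every internal edge and lead; no
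vertex conditions are imposed. This equation has constant coefficients
and $k_0\neq-k_0$. So $\cL$ consists exactly of the functions given on
the bonds $b$ and the leads $\ell$ by
\begin{equation}
f_b(x)=u_b(x)+u_{\bar b}(\rho(b)-x),
\qquad
f_\ell(x)=u_\ell(\omega x),
\label{d2}
\end{equation}
where $u_b,u_\ell\in\cP$ are arbitrary and are uniquely determined by
$f$. Indeed, as $\Im(k_0\omega)>0$, the function $u_\ell(\omega x)$
and its derivatives decay exponentially, whereas a non-zero term
$u(-\omega x)$, $u\in\cP$, would grow exponentially.

We regard $u_e$ as the wave which leaves a vertex along $e$, and
define the incoming waves $w_e\in\cP$ by
$$
w_b(t)=u_{\bar b}(t+\rho(b)),\qquad w_\ell=0.
$$
By \eqref{d2}, for every bond or lead $e$ we have
\begin{equation}
\partial^jf_e(0)=u_e^{(j)}(0)+(-1)^jw_e^{(j)}(0),\quad j\geq0.
\label{d3}
\end{equation}

2. The space $\cE_\theta(k_0)$ lies in $\cL\cap\Dom H_\theta$ and is
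invariant under $H_\theta$. Conversely, it contains every $f\in\cL$
which is in the domain of all powers of $H_\theta$. Hence
$\cE_\theta(k_0)$ consists of those $f\in\cL$ for which all the
functions $f,\partial^2f,\partial^4f,\dots$ satisfy \eqref{b1}. By
\eqref{d3}, this is a condition on Taylor coefficients at $0$. It says
that, for every vertex $v$ and all $e,e'\in E_v$,
$$
(u_e+w_e)-(u_{e'}+w_{e'})\ \text{ is odd},
\qquad
\sum_{e\in E_v}(u_e-w_e)\ \text{ is even}.
$$
Both functions belong to $\cP$. But the only even or odd element of
$\cP$ is zero, because $k_0\neq0$ and so
$P(t)\rme^{2ik_0t}=\pm P(-t)$ forces $P=0$. Our condition is therefore
that $u_e+w_e$ does not depend on $e\in E_v$ and that
$\sum_{e\in E_v}u_e=\sum_{e\in E_v}w_e$. Equivalently,
\begin{equation}
u_e+w_e=\frac{2}{d(v)}\sum_{e'\in E_v}w_{e'}
\quad\text{for all $v$ and all $e\in E_v$}.
\label{d4}
\end{equation}

3. Let $u=(u_b)_{b\in B}\in\cP^B$. By \eqref{d1}, we have
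$(w_b)_{b\in B}=T(D)u$. Since $w_\ell=0$, the equations \eqref{d4} for
the bonds read $u=ST(D)u$, while those for the leads merely express
$u_\ell$ in terms of $u$. Thus $f\mapsto u$ is a linear bijection from
$\cE_\theta(k_0)$ onto $\Ker M(D)$.
\end{proof}

\section{An example}\label{sec.e}

The isomorphism of Lemma~\ref{lma.d2} transforms $H_\theta$ into
$D^2$. As $D+k_0$ is invertible on $\cP$, the eigenfunctions
correspond to the solutions with $Du=k_0u$. So the geometric
multiplicity of $k_0$ is $\dim\Ker M(k_0)$. We show that it can be
smaller than the algebraic one.

\subsection{Definition of the graph}
Take three vertices $v_0$, $v_1$, $v_2$. Join $v_0$ to $v_1$ by one
edge and $v_1$ to $v_2$ by four edges, all of length one, and attach
five leads at $v_2$. No vertex is balanced and $\vol\cG_0=5$.

\subsection{Calculation of $\det M(k)$}
Put $z=\rme^{ik}$. The space $\C^B$ is the direct sum of two subspaces
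invariant under $S$ and $T(k)$. The first consists of the vectors
supported on the four parallel edges whose entries add up to zero in
each direction. There $S=-I$, and $M(k)$ has the determinant
$(1-z^2)^3$.

The second consists of the vectors which are unchanged by permutations
of the parallel edges. Let $\alpha$, $\beta$, $\gamma$, $\delta$ be
their entries in the directions $v_0v_1$, $v_1v_0$, $v_1v_2$,
$v_2v_1$. Then $ST(k)$ acts by
$$
(\alpha,\beta,\gamma,\delta)\mapsto
z\bigl(\beta,\ -\tfrac35\alpha+\tfrac85\delta,\
\tfrac25\alpha+\tfrac35\delta,\ -\tfrac19\gamma\bigr).
$$
Eliminating $\alpha$ and $\delta$ reduces $M(k)$ on this subspace to
$I-z^2X$, where
$$
X=\begin{pmatrix}-3/5&-8/45\\ 2/5&-1/15\end{pmatrix}.
$$
The matrix $X$ has trace $-2/3$ and determinant $1/9$, and it is not
scalar. It is therefore similar to a Jordan block with the eigenvalue
$-1/3$. We obtain
$$
F(k)=(1-\rme^{2ik})^3\bigl(1+\tfrac13\rme^{2ik}\bigr)^2 .
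$$
Thus $W=5$, in agreement with Theorem~\ref{th1}, and each of the
resonances $k=\pi(j+\frac12)-\frac i2\log3$, $j\in\Z$, has algebraic
multiplicity two and geometric multiplicity one.

\end{document}
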